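\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\IND}{\mathbf{1}}
\DeclareMathOperator{\TR}{tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Log-concave Euclidean random matrices]{An elementary proof of the limit law for log-concave Euclidean random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Euclidean random matrices, Marcenko-Pastur law, log-concave vectors.}
\subjclass[2020]{60B20, 52A23}

\begin{abstract}
Bordenave found the limiting spectral distribution of the matrix with entries $f(\|X_i-X_j\|^2)$, for independent isotropic log-concave vectors whose number is proportional to their dimension. We give a short, self-contained proof of his theorem. It quotes neither a thin-shell estimate nor the theorem of Pajor and Pastur: on log-concavity, it needs only Pr\'ekopa's theorem and Borell's lemma. It also lowers the required regularity of $f$ from three derivatives to one continuous derivative.
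\end{abstract}

\maketitle

\section{Introduction}

Let $p=p(n)$ be such that $p/n\to y\in(0,\infty)$. For each $n$, let $Y$ be a random vector in $\dR^p$ which is \emph{isotropic}, in the normalization $\dE Y=0$ and $\dE[YY^T]=I/p$. Let $X$ be the $p\times n$ matrix whose columns $X_1,\dots,X_n$ are independent copies of $Y$. All these variables live on one probability space, with arbitrary dependence between different values of $n$. Given a measurable $f:[0,\infty)\to\dR$, the associated Euclidean random matrix is
$$
A=\big(f(\|X_i-X_j\|^2)\big)_{1\leq i,j\leq n}.
$$

We write $\mu_H=\frac1n\sum_i\delta_{\lambda_i(H)}$ for the empirical distribution of the eigenvalues of an $n\times n$ symmetric matrix $H$. With $y_\pm=(1\pm y^{-1/2})^2$, the Marcenko-Pastur law is
$$
\nu_{MP}(dx)=(1-y)^+\delta_0(dx)+\frac{y}{2\pi x}\sqrt{(y_+-x)(x-y_-)}\,\IND_{[y_-,y_+]}(x)\,dx.
$$
We call $Y$ \emph{log-concave} when it has a log-concave density. Our aim is a simple proof of the following statement.

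\begin{theorem}\label{th:main}
Suppose that $Y$ is log-concave, and that $f'$ exists near $2$ and is continuous at $2$. Let $\mu$ be the law of $f(0)-f(2)+2f'(2)-2f'(2)S$, with $S$ distributed according to $\nu_{MP}$. Then, with probability one, $\mu_A\to\mu$ weakly as $n\to\infty$.
\end{theorem}

The assumption on $f$ holds as soon as $f''(2)$ exists. Hence Theorem \ref{th:main} contains the main theorem of Bordenave \cite{Bor}, in which $f$ is three times differentiable at $2$. His proof, which builds on El Karoui \cite{EK} and Do and Vu \cite{DV}, goes through four intermediate matrices and a third order Taylor expansion. It takes as inputs the thin-shell deviation inequality of Gu\'edon and Milman \cite{GM} and the theorem of Pajor and Pastur \cite{PP} that $\mu_{X^TX}\to\nu_{MP}$.

A shorter deduction is available today. The first order argument of \cite{DV} applies once one knows the optimal bound $\mathrm{Var}(\|Y\|^2)=O(1/p)$. This bound was proved by Klartag and Lehec \cite{KL} with stochastic localization, and then by Chen and Klartag \cite{CK} with moment measures and the Monge-Amp\`ere equation. See also Letwin \cite{Let} for general quadratic forms, and \cite{BKL,Mil} for the Kannan-Lov\'asz-Simonovits conjecture. That route covers every $f$ which is merely differentiable at $2$, as Do and Vu had conjectured, and ours does not. However, it moves the difficulty into a deep theorem of convex geometry.

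We show that no such theorem is needed for Theorem \ref{th:main}. Concentration without any rate is enough, and it can be proved in half a page.

\begin{proposition}\label{pr:quad}
If $Y$ is log-concave then, uniformly over real symmetric matrices $B$ of operator norm at most $1$,
$$
\lim_{n\to\infty}\dE\Big|Y^TBY-\frac{\TR B}{p}\Big|=0.
$$
\end{proposition}

The statement is known. For $B=I$, it is the key step in Klartag's central limit theorem for convex sets \cite{Kla} (see Fresen \cite{Fre} for a simplified proof), and an estimate of this type underlies \cite{PP}. Our argument, which we have not seen elsewhere, is the following. Let $Y'$ be an independent copy of $Y$. Given $Y+Y'$, the vector $Y-Y'$ is symmetric and log-concave, and $Y^TBY-Y'^TBY'$ is a \emph{linear} function of it. The weight $\exp(\lambda Y^TY')$ makes this conditional law uniformly log-concave, so that linear functions are small when $\lambda$ is large. Yet the weight is close to $1$, because $Y$ and $Y'$ are almost orthogonal. Gaining convexity from a Gaussian factor is the idea behind Eldan's stochastic localization \cite{Eld,LV} and the Gaussian tilts of \cite{Bra,BM}. A related principle, that a log-concave law carried by a thin shell has a small Poincar\'e constant, is due to Bobkov \cite{Bob}.

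The second ingredient compares $A$ with
$$
M=\big(f(0)-f(2)+2f'(2)\big)I-2f'(2)X^TX.
$$
As in \cite{Bor}, we discard errors which are small either in rank or in Hilbert-Schmidt norm, and the obstacle is the matrix $\big(f(\|X_i\|^2+\|X_j\|^2)\big)$. In \cite{Bor}, its rank is made small by replacing $f$ with a polynomial, whose degree is dictated by the thin-shell rate. Instead, we round the numbers $\|X_i\|^2$ to a grid of mesh $n^{-1/2}$, as in the usual approximation of a kernel by a step function. This leaves $O(\sqrt n)$ distinct rows, however slowly the norms concentrate. Log-concavity plays no role here. To state the result, we write $s_H(z)=\frac1n\TR(H-z)^{-1}$ for the Stieltjes transform of $\mu_H$ on the upper half-plane $\dC_+$.

\begin{proposition}\label{pr:lin}
Let $f$ be as in Theorem \ref{th:main}, and let $Y$ be isotropic. Suppose that for all $\delta>0$,
\begin{equation}\label{eq:hyp}
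\lim_{n\to\infty}\dP\Big(\big|\|X_1\|^2-1\big|\leq\delta\ \text{ and }\ \max_{2\leq j\leq n}|X_1^TX_j|\leq\delta\Big)=1.
\end{equation}
Then $\dE|s_A(z)-s_M(z)|\to0$ for all $z\in\dC_+$.
\end{proposition}

The rest of the proof is standard, and is included to make the note self-contained. In particular, the passage from Proposition \ref{pr:quad} to the Marcenko-Pastur law is the classical resolvent computation, see \cite{MP,BZ,PP} and Yaskov \cite{Yas}.

\section{Proofs}

Throughout, $z\in\dC_+$ and $\eta=\operatorname{Im}z$. Note that isotropy gives $\dE\|Y\|^2=1$ and $\dE(X_1^TX_2)^2=1/p$.

\subsection{Perturbation inequalities}

For real symmetric $n\times n$ matrices $H$ and $K$,
\begin{equation}\label{eq:pert}
|s_H(z)-s_K(z)|\leq\min\bigg\{\frac{2\rank(H-K)}{n\eta},\ \frac1{\eta^2}\sqrt{\frac1n\TR(H-K)^2}\bigg\}.
\end{equation}
Indeed, both resolvents have operator norm at most $1/\eta$. Their difference, which equals $(H-z)^{-1}(K-H)(K-z)^{-1}$, thus has operator norm at most $2/\eta$, rank at most $\rank(H-K)$, and Hilbert-Schmidt norm at most $\eta^{-2}\sqrt{\TR(H-K)^2}$.

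\subsection{Concentration inequality}\label{se:conc}

Let $H$ be $A$ or $X^TX$. The vector $X_k$ enters only the $k$-th row and column of $H$, so by \eqref{eq:pert} a change of $X_k$ moves $s_H(z)$ by at most $4/(n\eta)$. The bounded differences inequality \cite{McD}, applied to the real and imaginary parts, gives
\begin{equation}\label{eq:conc}
\dP\big(|s_H(z)-\dE s_H(z)|\geq t\big)\leq4\exp(-n\eta^2t^2/16),\qquad t\geq0.
\end{equation}
Hence $s_H(z)-\dE s_H(z)\to0$ in $L^1$ and, by the Borel-Cantelli lemma, almost surely.

Recall that probability measures converge weakly to a probability measure $\nu$ if their Stieltjes transforms converge to that of $\nu$ on a countable set with an accumulation point in $\dC_+$. So, to prove that $\mu_H\to\nu$ almost surely, it suffices to check that $\dE s_H(z)\to\int(x-z)^{-1}\nu(dx)$ on a nonempty open subset of $\dC_+$.

\subsection{Proof of Proposition \ref{pr:quad}}

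\subsubsection*{Step 1: two classical inequalities}

Borell's lemma (see \cite[Section 2.4]{BGVV}) provides a universal $\kappa$ such that $\dE(\theta^TY)^4\leq\kappa\,(\dE(\theta^TY)^2)^2$ for every log-concave $Y$ and $\theta\in\dR^p$. Since $\|Y\|^4\leq p\sum_kY_k^4$, we get
\begin{equation}\label{eq:borell}
\dE(\theta^TY)^4\leq\kappa\|\theta\|^4/p^2\qquad\text{and}\qquad\dE\|Y\|^4\leq\kappa.
\end{equation}

Next, if $\varphi:\dR^p\to[0,\infty)$ is even and log-concave, then for $t>0$ and $\theta\in\dR^p$,
\begin{equation}\label{eq:BL}
\int(\theta^Tv)^2e^{-t^2\|v\|^2/2}\varphi(v)\,dv\leq\frac{\|\theta\|^2}{t^2}\int e^{-t^2\|v\|^2/2}\varphi(v)\,dv.
\end{equation}
This is a special case of an inequality of Brascamp and Lieb \cite{BL}. To prove it, take $\|\theta\|=1$ and put $\psi(x)=\int_{\theta^\perp}e^{-t^2\|h\|^2/2}\varphi(x\theta+h)\,dh$. Marginals of log-concave functions are log-concave (Pr\'ekopa \cite{Pre}), so the even function $\psi$ is nonincreasing in $|x|$. Therefore $(x^2-t^{-2})\psi(x)\leq(x^2-t^{-2})\psi(1/t)$. Integrating against $e^{-t^2x^2/2}dx$ makes the right-hand side vanish and gives \eqref{eq:BL}.

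\subsubsection*{Step 2: sum and difference}

Let $Y'$ be an independent copy of $Y$, and set
$$
U=Y+Y',\qquad V=Y-Y',\qquad\Delta=Y^TBY-Y'^TBY'=(BU)^TV.
$$
By Jensen's inequality, $\dE|Y^TBY-\TR B/p|\leq\dE|\Delta|$, and by \eqref{eq:borell}, $\dE\Delta^2\leq2\kappa$. Fix $t\geq4$ and define
$$
W=\IND(\|U\|^2\leq t)\,e^{t^2Y^TY'}=\IND(\|U\|^2\leq t)\,e^{t^2\|U\|^2/4}\,e^{-t^2\|V\|^2/4}.
$$
If $\rho$ is the density of $Y$, then $(U,V)$ has density $2^{-p}\rho(\frac{u+v}2)\rho(\frac{u-v}2)$. For fixed $u$, this is an even log-concave function of $v$. We apply \eqref{eq:BL} to it with $\theta=Bu$, multiply by $\IND(\|u\|^2\leq t)e^{t^2\|u\|^2/2}$ and integrate in $u$. The outcome is
\begin{equation}\label{eq:key}
\dE[\Delta^2W^2]\leq\frac1{t^2}\,\dE\big[\|BU\|^2W^2\big]\leq\frac1t\,\dE W^2.
\end{equation}

\subsubsection*{Step 3: removing the weight}

Markov's inequality gives $\dP(\|U\|^2>t)\leq2/t$. When $\|U\|^2\leq t$, we have $t^2Y^TY'\leq t^3/4$, and so $|1-W|\leq e^{t^3/4}t^2|Y^TY'|$ by the mean value theorem. Thus, as soon as $p\geq t^5e^{t^3/2}$,
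$$
\dE(1-W)^2\leq\frac2t+\frac{t^4e^{t^3/2}}p\leq\frac4t\leq1,
$$
and in particular $\dE W^2\leq4$. From \eqref{eq:key} and the Cauchy-Schwarz inequality,
$$
\dE|\Delta|\leq\dE|\Delta W|+\dE|\Delta(1-W)|\leq\frac{2+2\sqrt{2\kappa}}{\sqrt t}.
$$
Neither this bound nor the condition on $p$ involves $B$, and $t$ is arbitrarily large. \qed

\subsection{Proof of Proposition \ref{pr:lin}}

Put $w_i=\|X_i\|^2-1$ and $g(x)=f(2+x)-f(2)-f'(2)x$. For all $i,j$, we have the identity
$$
A_{ij}-M_{ij}=f(2)+f'(2)(w_i+w_j)+\IND(i\ne j)\,g(w_i+w_j-2X_i^TX_j).
$$
Fix $\veps>0$. As $g'$ is continuous at $0$ and $g'(0)=0$, there is $\delta\in(0,1/2)$ such that $g$ is $\veps$-Lipschitz on $[-4\delta,4\delta]$. Call an index $i$ \emph{good} if $|w_i|\leq\delta$ and $|X_i^TX_j|\leq\delta$ for all $j\ne i$. By \eqref{eq:hyp}, the number $N$ of other indices satisfies $\dE N=o(n)$.

Let $r_i$ be $w_i$ rounded towards $0$ to a multiple of $n^{-1/2}$. Define a symmetric matrix $D$ by
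$$
D_{ij}=\IND(i\ne j)\,g(w_i+w_j-2X_i^TX_j)-g(r_i+r_j)
$$
if $i$ and $j$ are both good, and $D_{ij}=0$ otherwise.

On the good indices, $A-M-D$ is the sum of $\big(f(2)+f'(2)(w_i+w_j)\big)$, which has rank at most $2$, and of $\big(g(r_i+r_j)\big)$, which has at most $\sqrt n+1$ distinct rows. Adding the remaining rows and columns, we obtain
$$
\rank(A-M-D)\leq\sqrt n+3+2N.
$$
On the other hand, all arguments of $g$ in $D$ lie in $[-4\delta,4\delta]$, and $g(0)=0$. So $|D_{ii}|\leq\veps$, and $|D_{ij}|\leq2\veps(|X_i^TX_j|+n^{-1/2})$ for $i\ne j$. It follows that
$$
\frac1n\,\dE\TR D^2\leq\veps^2+8\veps^2n\Big(\frac1p+\frac1n\Big)=\veps^2\Big(9+\frac{8n}p\Big).
$$
We use the first bound of \eqref{eq:pert} between $A$ and $M+D$, and the second between $M+D$ and $M$. This gives $\limsup_n\dE|s_A(z)-s_M(z)|\leq\veps\eta^{-2}\sqrt{9+8/y}$, where $\veps$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{th:main}}

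\subsubsection*{Step 1: the Marcenko-Pastur law}

Let $\tilde X$ consist of the first $n-1$ columns of $X$, and set
$$
R=(\tilde X\tilde X^T-z)^{-1},\qquad G=\big((X^TX-z)^{-1}\big)_{nn},\qquad m_n=\dE s_{X^TX}(z).
$$
Then $|G|\leq1/\eta$, and $\dE G=m_n$ by exchangeability. Since $\tilde X(\tilde X^T\tilde X-z)^{-1}\tilde X^T=I+zR$, the Schur complement formula reads
\begin{equation}\label{eq:schur}
1+zG\,(1+X_n^TRX_n)=0.
\end{equation}
The real and imaginary parts of $R$ are symmetric, have norm at most $1/\eta$, and are independent of $X_n$. By Proposition \ref{pr:quad}, $X_n^TRX_n-\TR R/p\to0$ in $L^1$. Moreover, by the rank bound in \eqref{eq:pert}, $\TR R$ is within $2/\eta$ of
$$
\TR(XX^T-z)^{-1}=n\,s_{X^TX}(z)-\frac{p-n}z.
$$
In view of \eqref{eq:conc}, we deduce that $X_n^TRX_n-m_n/y+(1-1/y)/z\to0$ in $L^1$. Taking expectations in \eqref{eq:schur}, we see that every limit point $m$ of $(m_n)$ satisfies
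$$
zm^2+(yz+1-y)m+y=0\qquad\text{and}\qquad|m|\leq1/\eta.
$$
So does the Stieltjes transform of $\nu_{MP}$ at $z$ (see \cite[Section 3.3]{BS}). The two roots of the quadratic have product $y/z$. Hence these conditions determine $m$ on the nonempty open set $\{z\in\dC_+:y\eta^2>|z|\}$. By Section \ref{se:conc}, $\mu_{X^TX}\to\nu_{MP}$ almost surely, and therefore $\mu_M\to\mu$ almost surely.

\subsubsection*{Step 2: conclusion}

Proposition \ref{pr:quad} with $B=I$ shows that $\|X_1\|^2\to1$ in probability. By \eqref{eq:borell},
$$
\dP\Big(\max_{2\leq j\leq n}|X_1^TX_j|>\delta\Big)\leq\frac{n\,\dE(X_1^TX_2)^4}{\delta^4}\leq\frac{\kappa^2n}{\delta^4p^2}\to0.
$$
Thus \eqref{eq:hyp} holds. Proposition \ref{pr:lin}, Step 1 and dominated convergence now give, for all $z\in\dC_+$,
$$
\lim_{n\to\infty}\dE s_A(z)=\lim_{n\to\infty}\dE s_M(z)=\int\frac{\mu(dx)}{x-z}.
$$
By Section \ref{se:conc}, $\mu_A\to\mu$ almost surely. \qed

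\end{document}
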